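\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{theorem}[theo]{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remarks}[theo]{Remarks}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\barQ}{{\overline{\mathbb Q}}}
\newcommand{\cE}{{\mathcal E}}
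\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\ep}{\epsilon}
\newcommand{\noi}{\noindent}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Eisenstein series and trivial zeros of $L_p(\chi,s)$]
{Eisenstein series of weight one and trivial zeros of $p$-adic Hecke $L$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a totally odd Hecke character $\chi$ of finite order of a totally real
field we give a short proof that $\ord_{s=0}L_p(\chi,s)$ is at least the number
of places $v\mid p$ with $\chi_v=1$. We write down an elliptic modular form
whose constant term is a Stickelberger element and whose other Fourier
coefficients visibly have the required divisibility. The proof works for every
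prime $p$ and uses neither cohomology nor cone decompositions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a prime number $p$, a totally real number field $F$ of degree $d$ and a
totally odd Hecke character $\chi$ of $F$ of finite order. The $p$-adic
$L$-series $L_p(\chi,s)$ of Deligne--Ribet \cite{deligneribet}, Barsky
\cite{barsky} and Cassou-Nogu\`es \cite{cassou} is a meromorphic function on
$\bZ_p$, analytic away from $s=1$. We normalize it as in \cite{spiess2}, so that
\begin{equation}
\label{interpol}
L_p(\chi,-k)\,=\,L_{S_p}(\chi\omega^{-k},-k)\qquad\text{for all integers }k\ge0.
\end{equation}
In this formula $\omega$ is the Teichm\"uller character, and the subscript
indicates that the Euler factors above $p$ are omitted. For $k=0$ the omitted
factor at $v$ vanishes exactly when the local component $\chi_v$ is trivial.
Gross \cite{gross} predicted that the number of these places is the order of
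the zero of $L_p(\chi,s)$ at $s=0$. The purpose of this paper is to give a
simple proof of the lower bound, which is the main theorem of \cite{spiess2}.

\begin{theorem}
\label{theorem:vanishing}
If there are $r$ places $v$ of $F$ above $p$ with $\chi_v=1$, then
\[
\ord_{s=0}L_p(\chi,s)\,\ge\,r.
\]
\end{theorem}

For odd $p$ this can be deduced from Wiles' proof of the main conjecture
\cite{wiles}. Direct proofs for all $p$ were given by Spie{\ss} \cite{spiess2}
and by Charollois and Dasgupta \cite{daschar}; both depend on a homological
vanishing theorem from \cite{spiess1}. Dasgupta and Spie{\ss} \cite{dassp}
simplified that step and obtained a divisibility property of Stickelberger
elements, which Hirose \cite{hirose} and Galanakis and Spie{\ss} \cite{galsp}
reproved and refined. Each of these direct proofs has three parts. One
constructs an integral Shintani or Eisenstein cocycle of degree $d-1$, one
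recovers the $L$-values from it by means of a fundamental class of the unit
group, and one extracts a zero from each of the $r$ places by homological algebra.

We replace all three parts by one $q$-expansion. Let $G$ be the Galois group of
a finite abelian extension of $F$, and let $S$ be a finite set of finite places
containing the ramified ones. Let $\Theta\in\bQ[G]$ be the Stickelberger
element, $[\fb]\in G$ the Artin symbol and $\rho_v:F_v^*\to G$ the local
reciprocity maps. Put $\tau=\prod_{v\mid\infty}(1-\rho_v(-1))$. We show that for
every proper subset $R$ of $S$ the series
\begin{equation}
\label{key}
f\,=\,\Theta\,+\,\tau\sum_{\nu\in\cO_F,\ \nu\gg0}\
\prod_{v\in R}\bigl(1-\rho_v(\nu)\bigr)
\Bigl(\sum_{\fb\mid\nu,\ (\fb,S)=1}[\fb]\Bigr)\,q^{\Tr(\nu)}
\end{equation}
is an elliptic modular form of weight $d$. Every term other than $\Theta$
carries a factor $1-\rho_v(\nu)$ for each $v\in R$. Up to a harmless factor, the
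constant term of a modular form inherits a divisibility shared by all its other
coefficients. Taking for $R$ the $r$ places of Thm.\ \ref{theorem:vanishing}
then gives the $r$ zeros.

In section \ref{section:constant} we prove the required statement about constant
terms, and in section \ref{section:eisenstein} we derive the Fourier expansion of
Hecke's Eisenstein series of weight one. The results of these two sections are
classical; we include their proofs. The form \eqref{key} is constructed in
section \ref{section:stickelberger}, and Thm.\ \ref{theorem:vanishing} follows
in section \ref{section:padic}. Besides textbook facts we use only the theorem
which constructs $L_p(\chi,s)$ from a measure (Thm.\ \ref{theorem:measure}). It
is an input of \cite{spiess2} as well.

Studying $L$-values as constant terms of Eisenstein series restricted to the
diagonal is the method of Klingen and Siegel, and its $p$-adic use goes back to
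Serre \cite{serre}. The parametrization of Eisenstein series by functions of two
variables is taken from Katz \cite{katz2}. Two Eisenstein families which meet in
weight one at a trivial zero play a role in \cite{ddp}, and alternating sums of
Eisenstein series over group rings occur in \cite{daskak2}. Dasgupta and Kakde
\cite{daskak1} have used the $q$-expansion principle to prove a case of the
Gross--Stark conjecture with $r=1$. What appears to be new here is the choice of
the local functions \eqref{localphi} and the resulting formula \eqref{key}.

\medskip
\paragraph{\bf Notation}
We regard $\barQ$ as a subfield of both $\bC$ and $\bC_p$, and we choose an
extension of $|\cdot|_p$ from $\barQ$ to a nonarchimedean absolute value on
$\bC$. The localization of $\bZ$ at $p$ is $\bZ_{(p)}$.

The ring of integers, the different, the discriminant and the group of totally
positive units of $F$ are $\cO_F$, $\fd$, $D$ and $E_+$. The real embeddings
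are $\sigma_1,\dots,\sigma_d$, and $S_\infty$ is the set of infinite places. We
write $\Norm$ and $\Tr$ for norm and trace, $\sign(x)$ for the sign of
$\Norm(x)$, and $x\gg0$ if $x$ is totally positive. For a finite place $v$ we
let $\cO_v$ be the valuation ring of $F_v$ and put $U_v=\cO_v^*$.

The variable $z$ lies in the upper half plane, $\be(z)=e^{2\pi iz}$ and
$q=\be(z)$. For $g$ of weight $k$ and $\gamma=\smat abc\delta\in\SL_2(\bZ)$ put
$(g|\gamma)(z)=(c z+\delta)^{-k}g(\gamma z)$. The space of holomorphic modular
forms of weight $k$ on $\Gamma$ is $\cM_k(\Gamma)$. For
$g=\sum a_n(g)q^n\in\cM_k(\Gamma_1(M))$ and $\gamma\in\Gamma_0(M)$ the form
$g|\gamma$ depends only on $\delta$ modulo $M$ and is denoted by
$\langle\delta\rangle g$. Finally $\Delta=q\prod(1-q^n)^{24}$ and
$j=q^{-1}+744+\cdots$ have their usual meaning.

\section{Constant terms of elliptic modular forms}
\label{section:constant}

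\paragraph{\bf The Gauss norm}
For a complex Laurent series $g=\sum a_nq^{n/L}$ put $\|g\|=\sup_n|a_n|_p$. The
series with $\|g\|<\infty$ form a ring on which $\|\cdot\|$ is multiplicative
(apply Gauss' lemma to $\max_n|a_n|_p\,t^n$ for $0<t<1$ and let $t\to1$).

The space of cusp forms of a given weight $\ge2$ on $\Gamma(L)$ has a basis with
Fourier coefficients in $\bZ$ (\cite{shimura}, Thm.\ 3.52). Multiplying by
$\Delta$, we see that every modular form on $\Gamma(L)$ has finite norm. By
passing to quotients, $\|\cdot\|$ defines a nonarchimedean absolute value on the
field $K_L$ of modular functions on $\Gamma(L)$. Recall that $K_L/\bC(j)$ is
Galois with group $\SL_2(\bZ)/\pm\Gamma(L)$.

Since $j\in q^{-1}+\bZ[\![q]\!]$ we have $\|\sum c_ij^i\|=\max|c_i|_p$. Hence the
residue field of $\bC(j)$ is the rational function field $\kappa(\bar\jmath)$
over the residue field $\kappa$ of $\bC$.

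\begin{lemma}
\label{lemma:norm}
Let $M\ge1$ and let $\ell\nmid pM$ be a prime number. Then $\|g|\gamma\|=\|g\|$
for all $g\in\cM_k(\Gamma(M\ell))$ and $\gamma\in\Gamma(M)$.
\end{lemma}

\begin{proof}
Let $H\subseteq\SL_2(\bZ)$ be the stabilizer of the absolute value $\|\cdot\|$
of $K_{M\ell}$. It contains $\pm\Gamma(M\ell)$. It also contains
$T=\smat1101$, which multiplies Fourier coefficients by roots of unity. Since
$g^{12}/\Delta^k\in K_{M\ell}$, it suffices to show $\Gamma(M)\subseteq H$.

We first claim that $H\not\subseteq\Gamma_0(\ell)$. The function
\[
u(z)\,=\,\Delta(\ell z)/\Delta(z)\,=\,q^{\ell-1}+\cdots
\]
is $\Gamma_0(\ell)$-invariant. Its conjugates over $\bC(j)$ are $u$ and
$\ell^{-12}\Delta((z+b)/\ell)/\Delta(z)$ for $0\le b<\ell$. They have norm $1$
and have no zeros or poles in the upper half plane. So their elementary
symmetric functions, and those of their inverses, are polynomials in $j$ of norm
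$\le1$. Thus the residue classes $\bar u$ and $\bar u^{-1}$ are integral over
$\kappa[\bar\jmath]$.

If $H\subseteq\Gamma_0(\ell)$, then $u$ lies in the decomposition field. The
latter has the same residue field $\kappa(\bar\jmath)$ as the ground field
(\cite{neukirch}, Ch.\ II, Prop.\ 9.8). So $\bar u$ is a unit of
$\kappa[\bar\jmath]$, i.e.\ $\|u-c\|<1$ for some $c\in\bC$. This is impossible,
because the coefficient of $q^{\ell-1}$ in $u-c$ is $1$. The claim follows.

Now choose $\alpha\in H-\Gamma_0(\ell)$. The matrices $T^M$ and
$\alpha T^M\alpha^{-1}$ lie in $H\cap\Gamma(M)$. Modulo $\ell$ they are
nontrivial unipotent elements with different fixed lines, so they generate
$\SL_2(\bF_\ell)\cong\Gamma(M)/\Gamma(M\ell)$. Hence $\Gamma(M)\subseteq H$.
\end{proof}

\paragraph{\bf A bound for the constant term}
We apply the lemma to a form which vanishes at $\infty$ and read off its value
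at another cusp.

\begin{prop}
\label{prop:constant}
Let $f\in\cM_k(\Gamma_1(M))$ and let $\ell\nmid pM$ be a prime number. Then
\[
\bigl|a_0(f)-\ell^{-k}a_0(\langle\ell\rangle^{-1}f)\bigr|_p
\,\le\,\sup_{n\ge1}|a_n(f)|_p.
\]
\end{prop}

\begin{proof}
The form $g(z)=f(z)-f(\ell z)$ on $\Gamma(M\ell)$ has no constant term, so
$\|g\|$ is at most the right-hand side. Choose
$\gamma=\smat abc\delta\in\Gamma(M)$ with $\ell\mid\delta$, and put
$\gamma'=\smat{\ell a}{b}{c}{\delta/\ell}\in\Gamma_0(M)$. Then
$\ell\cdot\gamma z=\gamma'(z/\ell)$ and $\delta/\ell\equiv\ell^{-1}$ modulo $M$.
Therefore
\[
(g|\gamma)(z)\,=\,f(z)-\ell^{-k}(\langle\ell\rangle^{-1}f)(z/\ell).
\]
By Lemma \ref{lemma:norm} the constant term of this series has absolute value
$\le\|g\|$.
\end{proof}

Prop.\ \ref{prop:constant} is a version of the $q$-expansion principle over $\bQ$
(compare \cite{katz1}, \cite{deligneribet}). The use of the decomposition group
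of the Gauss norm follows Hida's approach to Igusa's irreducibility theorem
\cite{hida}.

\section{Eisenstein series attached to periodic functions}
\label{section:eisenstein}

Let $\fa$ be a fractional ideal of $F$ and let $m\ge1$ be an integer. We consider
functions $\phi:\fa\times\fa^{-1}\to\bC$ with the following properties.
\begin{itemize}
\item[(E1)] $\phi(x,y)$ depends only on $x$ modulo $m\fa$ and $y$ modulo $m\fa^{-1}$.
\item[(E2)] $\phi(\ep x,\ep^{-1}y)=\phi(x,y)$ for all $\ep\in E_+$.
\item[(E3)] $\phi(0,y)=0$ for all $y$.
\end{itemize}
For an integer $\delta$ the function $\phi^\delta(x,y)=\phi(\delta x,\delta y)$
has the same properties. For $\nu\in\cO_F$ put
\[
c_\nu(\phi,s)\,=\sum_{x\in(\fa-\{0\})/E_+,\ \nu/x\in\fa^{-1}}
\sign(x)\,\phi(x,\nu/x)\,|\Norm(x)|^{-s}.
\]
If $\nu\ne0$, this sum is finite, since $x\fa^{-1}$ has to divide $\nu$. It is
bounded by a constant times a power of $|\Norm(\nu)|$, locally uniformly in $s$.
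The series $c_0(\phi,s)$ converges for $\Real(s)>1$. It is a finite linear
combination of partial zeta functions of ray classes, multiplied by exponentials
in $s$. Hence it continues holomorphically to $\bC-\{1\}$.

The next result is due to Hecke \cite{hecke} (see also \cite{katz2}, Ch.\ III).
We only need the restriction of his series to the diagonal.

\begin{prop}
\label{prop:hecke}
Put $M=m^2D$. The series
\[
E(\phi)\,=\,2^{-d}c_0(\phi,0)+\sum_{\nu\in\cO_F,\ \nu\gg0}c_\nu(\phi,0)\,q^{\Tr(\nu)}
\]
lies in $\cM_d(\Gamma_1(M))$, and $\langle\delta\rangle E(\phi)=E(\phi^\delta)$
for all $\delta$ prime to $M$.
\end{prop}

\begin{proof}
Let $\Lambda=\fa\fd^{-1}$ be the dual lattice of $\fa^{-1}$ and let $V$ be its
covolume in $\bR^d$. On $X=\fa\times m^{-1}\Lambda$ define the partial Fourier
transform
\[
\Phi(x,w)\,=\,m^{-d}\sum_{y\in\fa^{-1}/m\fa^{-1}}\phi(x,y)\,\be(-\Tr(yw)).
\]
It is periodic modulo $m\fa\times\Lambda$. It satisfies
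$\Phi(\ep x,\ep w)=\Phi(x,w)$ for $\ep\in E_+$, and $\Phi(0,w)=0$. With
$\Norm(xz+w)=\prod_i(\sigma_i(x)z+\sigma_i(w))$ we form the Eisenstein series
\[
\cE(\phi;z,s)\,=\,V\sum_{(x,w)\in(X-\{0\})/E_+}
\frac{\Phi(x,w)}{\Norm(xz+w)\,|\Norm(xz+w)|^{s}},
\]
which converges absolutely for $\Real(s)>1$.

Let $\gamma=\smat abc\delta\in\Gamma_0(M)$. For $(x,w)\in X$ we have
$cw\in m\fa$ and $bx\in\Lambda$. So $\gamma$ preserves $X$, and
$(x,w)\gamma^{-1}\equiv(\delta x,aw)$ modulo $m\fa\times\Lambda$. As
$a\delta\equiv1$ modulo $m$, the function $\Phi(\delta x,aw)$ is the partial
Fourier transform of $\phi^\delta$. Rearranging the sum gives
\begin{equation}
\label{transform}
\cE(\phi;\gamma z,s)\,=\,(c z+\delta)^d\,|c z+\delta|^{ds}\,\cE(\phi^\delta;z,s).
\end{equation}

Next we compute the Fourier expansion. For fixed $z$ and $t\in\bR$ put
\[
h(t,s)\,=\,\int_{\bR}(z+u)^{-1}|z+u|^{-s}\,\be(-tu)\,du.
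\]
For $x\ne0$, the Fourier transform of
$w\mapsto\Norm(xz+w)^{-1}|\Norm(xz+w)|^{-s}$ on $\bR^d$ takes at $y$ the value
$\sign(x)|\Norm(x)|^{-s}\prod_ih(\sigma_i(xy),s)$. We apply Poisson summation on
each coset of $\Lambda$ and use
$\sum_{w\in m^{-1}\Lambda/\Lambda}\Phi(x,w)\be(\Tr(yw))=\phi(x,y)$. Collecting the
terms with $xy=\nu$, we obtain
\begin{equation}
\label{fourier}
\cE(\phi;z,s)\,=\,\sum_{\nu\in\cO_F}c_\nu(\phi,s)\prod_{i=1}^dh(\sigma_i(\nu),s).
\end{equation}

The functions $h(t,s)$ continue holomorphically to $\Real(s)>-1$. For $t=0$ this
follows from
$h(0,s)=-i\Imag(z)\int_\bR(u^2+\Imag(z)^2)^{-1-s/2}du$. For $t\ne0$ write
$|z+u|^2=(z+u)(\bar z+u)$, integrate by parts once, and move the path to
$\Imag(u)=-\frac{t}{2|t|}\Imag(z)$. This also shows that
$h(t,s)=O(|t|^{-1}e^{-\pi|t|\Imag(z)})$, locally uniformly in $s$. The estimate
justifies the summation above and shows that the terms with $\nu\ne0$ in
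\eqref{fourier} sum to a holomorphic function on $\Real(s)>-1$. So $\cE$
continues to $s=0$, and \eqref{transform} remains valid there.

The formula for $h(0,s)$ and the residue theorem give
\[
h(t,0)\,=\,\begin{cases}-2\pi i\,\be(tz)&\text{if }t>0,\\
-\pi i&\text{if }t=0,\\ 0&\text{if }t<0.\end{cases}
\]
Hence $\cE(\phi;z,0)=(-2\pi i)^dE(\phi)$, and \eqref{transform} becomes
$E(\phi)|\gamma=E(\phi^\delta)$. Finally the coefficients of the power series
$E(\phi)$ grow at most polynomially. This implies holomorphy at all cusps
(\cite{diamond}, Prop.\ 1.2.4).
\end{proof}

By linearity the proposition also holds for functions $\phi$ with values in a
finite dimensional complex vector space.

\section{Divisibility of Stickelberger elements}
\label{section:stickelberger}

\paragraph{\bf A modular form with constant term $\Theta$}
Let $S$ be a finite set of finite places of $F$ and let $R$ be a proper subset
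of $S$. Let $G$ be the Galois group of a finite abelian extension of $F$ which
is unramified outside $S\cup S_\infty$. For a fractional ideal $\fb$ we let
$[\fb]\in G$ be the Artin symbol of its prime-to-$S$ part, and we write
$[x]=[x\cO_F]$. The local reciprocity maps $\rho_v:F_v^*\to G$ are normalized so
that the reciprocity law reads
\begin{equation}
\label{recip}
[x]\prod_{v\in S\cup S_\infty}\rho_v(x)\,=\,1\qquad\text{for all }x\in F^*.
\end{equation}

Let $\Theta(s)=\sum[\fb]\Norm(\fb)^{-s}$, summed over the integral ideals prime
to $S$ and continued analytically. By the theorem of Klingen and Siegel,
$\Theta=\Theta(0)$ lies in $\bQ[G]$. For
$\tau=\prod_{v\mid\infty}(1-\rho_v(-1))$ we have
\begin{equation}
\label{odd}
\tau\,\Theta\,=\,2^d\,\Theta.
\end{equation}
Indeed, if a character $\eta$ of $G$ is totally odd, then $\eta(\tau)=2^d$.
Otherwise $\eta(\Theta)=L_S(\eta,0)=0$, by the functional equation and because
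$S\ne\emptyset$ (\cite{tate}, Ch.\ I, Prop.\ 3.4).

Choose $m\ge1$, divisible exactly by the primes below $S$, such that $\rho_v$ is
trivial on $1+m\cO_v$ for all $v\in S$. Put $M=m^2D$.

\begin{prop}
\label{prop:key}
The series $f$ in \eqref{key} lies in $\cM_d(\Gamma_1(M))\otimes\bC[G]$. For every
prime number $\ell\nmid M$ we have
$a_0(\langle\ell\rangle^{-1}f)=[\ell]^{-1}\Theta$.
\end{prop}

\begin{proof}
For $v\in S$ define $\phi_v:\cO_v\times\cO_v\to\bZ[G]$ by
\begin{equation}
\label{localphi}
\phi_v(x,y)\,=\,\begin{cases}
1_{U_v}(x)\rho_v(x)^{-1}-1_{U_v}(y)\rho_v(y)&\text{if }v\in R,\\
1_{U_v}(x)\rho_v(x)^{-1}&\text{if }v\in S-R.
\end{cases}
\end{equation}
Each term is understood to be $0$ if its argument is not a unit. Let $\fa$ run
through a system of representatives, prime to $S$, of the narrow class group. For
$(x,y)\in\fa\times\fa^{-1}$ put
\[
\phi_\fa(x,y)\,=\,[\fa]^{-1}\prod_{v\in S}\phi_v(x,y).
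\]
Then (E1) holds by the choice of $m$, and (E3) holds because $R\ne S$. Property
(E2) follows from \eqref{recip}, since
$\phi_v(\ep x,\ep^{-1}y)=\rho_v(\ep)^{-1}\phi_v(x,y)$. By Prop.\
\ref{prop:hecke} the first assertion will follow once we show
\[
f\,=\,\sum_\fa E(\phi_\fa).
\]

Fix $\nu\in\cO_F$. For $x\in\fa-\{0\}$ consider the integral ideal
$\fb=x\fa^{-1}$. The condition $\nu/x\in\fa^{-1}$ means $\fb\mid\nu$. If it
holds, then for $v\in S$ we have
$\rho_v(x)\phi_v(x,\nu/x)=w_v(\ord_v\fb)$, where
\[
w_v(i)\,=\,\begin{cases}
1_{\{0\}}(i)-\rho_v(\nu)\,1_{\{\ord_v\nu\}}(i)&\text{if $v\in R$ and $\nu\ne0$},\\
1_{\{0\}}(i)&\text{otherwise}.
\end{cases}
\]
By \eqref{recip} we have
$[\fa]^{-1}=[\fb]\prod_{v\in S\cup S_\infty}\rho_v(x)$, and therefore
\[
\sign(x)\,\phi_\fa(x,\nu/x)\,=\,
\Bigl(\sign(x)\prod_{v\mid\infty}\rho_v(x)\Bigr)\,[\fb]\prod_{v\in S}w_v(\ord_v\fb).
\]
Every nonzero integral ideal $\fb$, together with a choice of the signs of
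$\sigma_1(x),\dots,\sigma_d(x)$, arises from exactly one pair $(\fa,xE_+)$. The
sum of the bracket over the $2^d$ choices of signs is $\tau$. Since
$|\Norm(x)|=\Norm(\fa)\Norm(\fb)$, we get
\begin{equation}
\label{coeff}
\sum_\fa\Norm(\fa)^s\,c_\nu(\phi_\fa,s)\,=\,
\tau\sum_{\fb\mid\nu}[\fb]\Norm(\fb)^{-s}\prod_{v\in S}w_v(\ord_v\fb).
\end{equation}

For $\nu=0$ the right-hand side is $\tau\,\Theta(s)$. So by \eqref{odd} the
constant term of $\sum_\fa E(\phi_\fa)$ is $\Theta$. For $\nu\ne0$ and $s=0$ we
split $\fb$ into its prime-to-$S$ part and its components at the places in $S$.
The right-hand side of \eqref{coeff} becomes
\[
\tau\,\Bigl(\sum_{\fb\mid\nu,\ (\fb,S)=1}[\fb]\Bigr)
\prod_{v\in S}\ \sum_{i=0}^{\ord_v\nu}w_v(i).
\]
The last sum equals $1-\rho_v(\nu)$ for $v\in R$ and $1$ for $v\in S-R$. This
proves $f=\sum_\fa E(\phi_\fa)$.

For the second assertion choose $\delta\in\bZ$ with $\ell\delta\equiv1$ modulo
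$M$. By (E1) and \eqref{recip},
\[
\phi_\fa(x,0)\,=\,\phi_\fa(\ell\delta x,0)\,=\,[\ell]\,\phi_\fa(\delta x,0).
\]
Hence $\langle\ell\rangle^{-1}f=\sum_\fa E(\phi_\fa^\delta)$ has constant term
$[\ell]^{-1}\Theta$.
\end{proof}

\paragraph{\bf The divisibility}
For a place $v$ let $I_v$ be the ideal of $\bZ_{(p)}[G]$ generated by the elements
$1-\rho_v(x)$ with $x\in F_v^*$.

\begin{prop}
\label{prop:divisible}
Let $\ell\nmid pD$ be a prime number which lies below no place of $S$. Then
\[
(1-\ell^d[\ell])\,\Theta\ \in\prod_{v\in R\cup S_\infty}I_v.
\]
\end{prop}

\begin{proof}
Denote the product by $I$. By \eqref{key} we have $a_n(f)\in I$ for all $n\ge1$.
Let $\lambda:\bQ[G]\to\bQ$ be a linear form with
$\lambda(I)\subseteq\bZ_{(p)}$. By Prop.\ \ref{prop:key} we may apply Prop.\
\ref{prop:constant} to $\lambda(f)$, and we obtain
\[
\lambda\bigl((1-\ell^{-d}[\ell]^{-1})\Theta\bigr)\in\bZ_{(p)}.
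\]
An element of $\bQ[G]$ on which all such $\lambda$ are integral lies in $I$, as
one sees by extending a $\bZ_{(p)}$-basis of $I$ to a basis of $\bQ[G]$. It
remains to multiply by $-\ell^d[\ell]$.
\end{proof}

\begin{remarks}
\rm (a) Divisibilities of this kind, with more general smoothing factors, are
proved by cohomological methods in \cite{dassp}, \cite{hirose} and \cite{galsp}.

\noi (b) The construction is special to weight one. The second term in
\eqref{localphi} exchanges the roles of $x$ and $y$ at the single place $v$. In
weight $k>1$ the coefficients $c_\nu$ would contain a factor
$\Norm(x)^{k-1}$, and the two terms would no longer cancel when $\rho_v$ is trivial.

\noi (c) As an illustration take the extension $\bQ(\sqrt{-3})/\bQ$ with
$S=\{2,3\}$ and $R=\{3\}$. The nontrivial character of $G$ maps \eqref{key} to
$\frac23+4q^2+4q^6+4q^8+\cdots$. This is the theta series
$\frac23\sum_{a,b\in\bZ}q^{2(a^2+ab+b^2)}$.
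\end{remarks}

\section{The measure of $L_p(\chi,s)$ and proof of the main theorem}
\label{section:padic}

\paragraph{\bf The Deligne--Ribet measure}
We use the existence theorem for $p$-adic $L$-series in its usual form
(\cite{deligneribet}; see also \cite{ribet}, \S4).

\begin{theorem}
\label{theorem:measure}
Let $\fm\ne0$ be an ideal of $\cO_F$ and let $S$ be the set of primes dividing
$p\fm$. Let $\cG$ be the Galois group over $F$ of the union of the narrow ray
class fields modulo $p^n\fm$, $n\ge1$, and let $\cN:\cG\to\bZ_p^*$ be the
cyclotomic character. For every integral ideal $\fc$ prime to $S$ there is a
$\bZ_p$-valued measure $\mu$ on $\cG$ such that
\begin{equation}
\label{measure}
\int_\cG\eta\,\cN^k\,d\mu\,=\,\bigl(1-\eta(\fc)\Norm(\fc)^{k+1}\bigr)\,L_S(\eta,-k)
\end{equation}
for all characters $\eta$ of $\cG$ of finite order and all integers $k\ge0$.
\end{theorem}

\paragraph{\bf Proof of Theorem \ref{theorem:vanishing}}
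Let $\ff$ be the conductor of $\chi$. Since $\chi\ne1$ there is a prime
$\fq\nmid p\ff$ with $\chi(\fq)\ne1$. Let $S$ and $\cG$ be as in Thm.\
\ref{theorem:measure} for $\fm=\fq\ff$. The set $R$ of the $r$ places $v\mid p$
with $\chi_v=1$ does not contain $\fq$, so it is a proper subset of $S$. Fix a
prime number $\ell\nmid pD\Norm(\fm)$, and let $\mu$ be the measure attached to
$\fc=\ell\cO_F$. Let $A\subseteq\bC_p$ be the ring generated over $\bZ_p$ by the
values of $\chi$.

Let $n\ge1$ and put $k=(p-1)p^n$. Then $\omega^k=1$ and $\cN^k\equiv1$ modulo
$p^n$. The reduction of $\chi\cN^k$ modulo $p^{nr}$ factors through a finite
quotient $G$ of $\cG$, and so defines a ring homomorphism
\[
\psi:\bZ_p[G]\longrightarrow A/p^{nr}A.
\]
For $v\in R$ we have $\chi\circ\rho_v=1$, so $\psi$ maps $I_v$ into the ideal
generated by $p^n$. Consequently $\psi$ vanishes on $\prod_{v\in R}I_v$.

The image of $\mu$ in $\bZ_p[G]$ is $(1-\ell^d[\ell])\Theta$. Indeed, by
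\eqref{measure} with exponent $0$, both elements have the same value under every
character of $G$. Hence by Prop.\ \ref{prop:divisible}
\[
\int_\cG\chi\,\cN^k\,d\mu\ \bmod p^{nr}A\ \,=\,\
\psi\bigl((1-\ell^d[\ell])\Theta\bigr)\,=\,0.
\]
By \eqref{measure} and \eqref{interpol}, and since $|k|_p=p^{-n}$, this means that
\[
\Bigl|\bigl(1-\chi(\fc)\,\ell^{d(k+1)}\bigr)
\bigl(1-\chi(\fq)\Norm(\fq)^k\bigr)\,L_p(\chi,-k)\Bigr|_p\,\le\,|k|_p^{\,r}.
\]

Now let $n\to\infty$. The first two factors tend $p$-adically to
$1-\chi(\fc)\ell^d$ and $1-\chi(\fq)$, and both limits are nonzero. Thus
$L_p(\chi,s)/s^r$ stays bounded along the sequence $s=-(p-1)p^n$, which tends to
$0$. As $L_p(\chi,s)$ is analytic at $s=0$, it follows that
$\ord_{s=0}L_p(\chi,s)\ge r$. \qed

\end{document}
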